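\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
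\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}

\title[Schur indices and the determinant conjecture]{Schur indices and the determinant conjecture for finite rational matrix groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture that a maximal finite irreducible subgroup of $\GL_n(\Q)$ preserves an integral lattice whose determinant involves only primes dividing the order of the group. The counterexample has dimension $960$. Its order is prime to $7$, and the least determinant of an invariant lattice is $7^{480}$. The obstruction comes from a formula relating determinants to the local Schur indices of a group twice as large. We also show that one additional prime suffices for every irreducible group, and that the obstruction to self-duality disappears over the cyclotomic splitting field.
\end{abstract}

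\maketitle
\tableofcontents

\section{Introduction}

Every finite subgroup of $\GL_n(\Q)$ preserves a lattice and a positive definite form, and the maximal finite subgroups are the automorphism groups of some of the most symmetric lattices known. Work of Plesken and Nebe has classified them for $n\leq 31$ \cite{Ple,NP,Neb24,Neb25}, and Kirschmer has extended the method to symplectic groups \cite{Kir}. A basic step is to find the finite overgroups of an irreducible group by listing its invariant lattices. To make the list finite, one has to know which primes are needed in the determinant. We show that the primes dividing the group order are not always enough, and that one more prime always is.

\subsection{The determinant conjecture}

Let $G\subset\GL_n(\Q)$ be finite and irreducible over $\Q$. If $G$ is absolutely irreducible, then it has one invariant form up to scalars. When this form is scaled to be primitive on an invariant lattice, its determinant involves only primes dividing $|G|$ (see Lemma \ref{lem:good}). When $G$ has more invariant forms, the classifications above allow auxiliary primes, chosen according to the class groups of fields commuting with $G$. The following statement says that these primes are never needed.

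\begin{conj}[Determinant conjecture]\label{conj}
Let $G\subset\GL_n(\Q)$ be an irreducible maximal finite subgroup. There are a $G$-stable lattice $L$ and a $G$-invariant positive definite form $b$, integral on $L$, such that every prime dividing $\det(L,b)$ divides $|G|$.
\end{conj}

The question comes from the work of Nebe and Plesken \cite{NP,Neb24}.\footnote{This attribution is from memory, and we have not checked the wording in those papers. We therefore state the weakest version, in which $G$ is maximal finite and both $L$ and $b$ may be chosen. A counterexample to it also refutes the versions in which $G$ is only assumed irreducible or $L$ is prescribed.} We know of no earlier proof or counterexample.

\begin{thm}[Theorem \ref{thm:max} and Proposition \ref{prop:exact}]\label{intro:main}
Conjecture \ref{conj} is false. There is an irreducible maximal finite subgroup
\[
G=\bigl(\SL_2(\F_5)\circ\SL_2(\F_{241})\bigr).2\subset\GL_{960}(\Q),
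\qquad |G|=2^8\cdot3^2\cdot5^2\cdot11^2\cdot241,
\]
such that the determinant of every positive definite integral $G$-lattice is divisible by $\ell^{480}$ for some prime $\ell\nmid|G|$. The least such determinant is $7^{480}$.
\end{thm}

Without the requirement of maximality, there are infinitely many counterexamples among metabelian groups. The first member of the following family has dimension $160$.

\begin{thm}[Theorem \ref{thm:obstruction}]\label{intro:meta}
Let $p\equiv1\pmod4$ and $r\equiv1\pmod8$ be primes with $\leg{p}{r}=1$, and put $n=(p-1)(r-1)$. There is an irreducible metabelian subgroup $G\subset\GL_n(\Q)$ of order $prn$ such that no $G$-stable lattice becomes isomorphic to its dual, as a $G$-module, after inverting $|G|$.
\end{thm}

These examples should be set against the results of Thompson \cite{Tho} and Gross \cite{Gro} on globally irreducible representations. Thompson observed that a rational representation which stays irreducible modulo every prime contains a unimodular lattice. The representation in Theorem \ref{intro:main} is defined over $\Q(\sqrt{1205})$ and stays absolutely irreducible modulo every prime of that field. It contains self-dual lattices everywhere locally, so the failure is a global one.

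\subsection{Determinants and Schur indices}

The lattices of $G$ are controlled by a group $\Gh$ containing $G$ with index two, even though $\Gh$ need not act on the same space.

\begin{thm}[Theorem \ref{thm:criterion}]\label{intro:criterion}
Let $G$ have index two in a finite group $\Gh$. Let $\theta$ be a rational-valued irreducible character of $\Gh$, and let $A$ be the corresponding simple factor of $\Q\Gh$. Suppose that $\theta|_G$ is the sum of two Galois conjugate characters, each realizable over their common character field $\Q(\sqrt m)$, where $m>1$ is squarefree. Then the following are equivalent.
\begin{enumerate}
\item The $\Q G$-module with character $\theta|_G$ contains a positive definite integral $G$-lattice whose determinant involves only primes dividing $|G|$.
\item The algebra $A$ is Brauer equivalent to the quaternion algebra $(m,u)$ for some unit $u$ of $\Z[1/|G|]$.
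\end{enumerate}
\end{thm}

Both $A$ and $\Q(\sqrt m)$ are unramified away from $|G|$, but condition (2) can still fail by Hilbert reciprocity. We arrange this by tensoring two quaternionic representations, with Schur algebras ramified at $\{p,\infty\}$ and at $\{r,\infty\}$.

Several ingredients have appeared before. Nebe \cite{NebNorm} used elements of the normalizer to produce similarities between a lattice and its dual, and our proof follows the multiplier of such a similarity. The lattices in the Weil representations of $\SL_2(\F_p)$ were studied in \cite{Gro}. Class group obstructions to the \emph{freeness} of invariant lattices were found by Cliff, Ritter and Weiss \cite{CRW} and, through genus theory, by Serre \cite{SerFeit}. Our obstruction concerns duality, and it survives after all primes dividing $|G|$ are inverted.

The classification of finite simple groups enters only in \S\ref{sec:max}, where we prove that the group of Theorem \ref{intro:main} is maximal finite.

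\subsection{Positive results}

The counterexamples show that the next statement cannot be improved. Its proof is a short variant of the class group argument used in the classifications.

\begin{thm}[Theorem \ref{thm:oneprime}]
Let $G\subset\GL_n(\Q)$ be finite and irreducible. For infinitely many primes $\ell$, there is a positive definite integral $G$-lattice whose determinant divides a power of $\ell|G|$.
\end{thm}

Over Brauer's splitting field no additional prime is needed.

\begin{thm}[Theorem \ref{thm:cyclo}]
Let $G$ be a finite group of exponent $e$. Every self-dual irreducible complex representation of $G$ has a model over $\Z[\zeta_e,1/e]$ with a perfect invariant bilinear form. In particular, every symplectic irreducible representation of degree $d$ is conjugate to one with values in $\Sp_d(\Z[\zeta_e,1/e])$.
\end{thm}

The last assertion is related to the question, treated in \cite{CRW,KS}, whether every representation can be written over $\Z[\zeta_e]$. It does not settle that question, since $e$ is inverted.

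\subsection{Notation}

For a finite group $G$, we write $S(G)$ for the set of primes dividing $|G|$. A \emph{$G$-lattice} in a $\Q G$-module $V$ is a $G$-stable subgroup $L$ generated by a basis of $V$. If $b$ is a nondegenerate symmetric form on $V$, then $L^\#$ is the dual lattice and $\det(L,b)\in\Q^\times$ is the Gram determinant. A \emph{positive definite integral $G$-lattice} is a pair $(L,b)$ with $b$ invariant and positive definite and $L\subset L^\#$.

A subscript $\ell$ denotes completion at the prime $\ell$, so that $L_\ell=L\otimes\Z_\ell$. For a number field $E$, the ring of integers is $\cO_E$, and $\Tr$ and $\Nm$ are the trace and norm to $\Q$. For a place $v$ of $\Q$, the Hilbert symbol is $(\,\cdot\,,\cdot\,)_v$. Brauer equivalence is denoted by $\sim$.

\section{Determinants and Schur indices}\label{sec:det}

The goal of this section is Theorem \ref{thm:criterion}, which gives the parity of the determinant at each prime not dividing the group order.

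\subsection{Lattices at good primes}

If $\ell\nmid|G|$, then $\Z_\ell G$ is a product of matrix rings over the rings of integers of unramified extensions of $\Q_\ell$ \cite[\S41]{Rei}. We record the consequences that we use.

\begin{lemma}\label{lem:good}
Let $E$ be a number field, let $V$ be an absolutely irreducible $EG$-module with character $\chi$, and let $\ell\nmid|G|$.
\begin{enumerate}
\item Any two $\cO_{E,\ell}G$-lattices in $V_\ell$ differ by multiplication by a fractional ideal of $\cO_{E,\ell}$.
\item If $E=\Q(\chi)$, then $\ell$ is unramified in $E$, and every $\Z_\ell G$-lattice in $V_\ell$ is stable under $\cO_{E,\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\cO_{E,\ell}G$ in $\End(V_\ell)$ is a full matrix ring over $\cO_{E,\ell}$, which gives (1). In the situation of (2), the image of $\Z_\ell G$ has centre $\cO_{E,\ell}$.
\end{proof}

Taking $E=\Q$, we get $L_\ell^\#=\ell^kL_\ell$ for some $k$. So if $G$ is absolutely irreducible and $b$ is primitive on $L$, then $\det(L,b)$ involves only primes in $S(G)$.

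\subsection{The semilinear similarity}\label{sec:setup}

For the rest of \S\ref{sec:det}, let $G\subset\Gh$, $\theta$, $A$ and $m$ be as in Theorem \ref{intro:criterion}. Put $F=\Q(\sqrt m)$, let $\sigma$ be its nontrivial automorphism, and write $\theta|_G=\chi+\chi^\sigma$. Let $V$ be an $FG$-module with character $\chi$. We set $d=\chi(1)$ and $S=S(G)$. As a $\Q G$-module, $V$ is irreducible of dimension $2d$, with endomorphism ring $F$.

The algebra $A$ is central simple of degree $2d$ over $\Q$. The image $A_0$ of $\Q G$ in $A$ is the simple factor attached to $\chi$, so $A_0=\End_F(V)$. Let $\gamma\in A$ be the image of an element of $\Gh\smallsetminus G$. Comparing dimensions gives $A=A_0\oplus A_0\gamma$. Conjugation by $\gamma$ preserves $A_0$, and it induces $\sigma$ on $F$ because $A$ has centre $\Q$.

By the Skolem--Noether theorem in $\End_\Q(V)$, there is a $\sigma$-semilinear bijection $t\colon V\to V$ with $tat^{-1}=\gamma a\gamma^{-1}$ for all $a\in A_0$. Then $t^2$ and $\gamma^2\in A_0$ induce the same automorphism of $A_0$, so
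\begin{equation}\label{eq:square}
t^2=c\gamma^2
\end{equation}
for some $c\in F^\times$. Since $t$ commutes with $t^2$ and with $\gamma^2$, we have $c\in\Q^\times$. Replacing $t$ by $\sqrt m\,t$ multiplies $c$ by $-m$, so we may assume that $c>0$.

\begin{lemma}\label{lem:brauer}
We have $A\sim(m,c)$. Hence a rational number $c'$ satisfies $A\sim(m,c')$ if and only if $c'\in c\Nm(F^\times)$.
\end{lemma}

\begin{proof}
The centralizer of $F$ in $A$ is $A_0$, so $F$ splits $A$ and all local invariants of $A$ are $0$ or $1/2$. It is therefore enough to show that $A_v$ is split if and only if $c$ is a norm from $F_v=F\otimes\Q_v$.

The algebra $A_v$ is split if and only if it has a module of dimension $2d$ over $\Q_v$. Such a module is free of rank $d$ over $F_v$, because $\gamma$ acts semilinearly. Its restriction to $A_{0,v}$ is thus $V_v$, and $\gamma$ must act as $yt$ for some $y\in F_v^\times$. Conversely, letting $\gamma$ act as $yt$ defines an $A_v$-module exactly when $(yt)^2=\gamma^2$. By \eqref{eq:square}, this condition reads $y\sigma(y)c=1$.
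\end{proof}

\begin{lemma}\label{lem:form}
There is a totally positive definite $G$-invariant symmetric $F$-bilinear form $B$ on $V$ such that
\begin{equation}\label{eq:sim}
B(tx,ty)=c\,\sigma(B(x,y))\qquad(x,y\in V).
\end{equation}
The $G$-invariant $\Q$-bilinear forms on $V$ are the forms $b_\beta=\Tr(\beta B)$ with $\beta\in F$. The form $b_\beta$ is positive definite if and only if $\beta$ is totally positive.
\end{lemma}

\begin{proof}
Averaging gives a totally positive definite invariant symmetric form $B_1$, and it spans the invariant $F$-bilinear forms. As $t$ normalizes the image of $G$, we have $B_1(tx,ty)=\lambda\,\sigma(B_1(x,y))$ for a totally positive $\lambda\in F$. Applying this twice and using \eqref{eq:square} gives $\lambda\sigma(\lambda)=c^2$. The totally positive element $\mu=c+\sigma(\lambda)$ then satisfies $\mu\lambda=c\,\sigma(\mu)$, so $B=\mu B_1$ satisfies \eqref{eq:sim}. The invariant $\Q$-bilinear forms make up a space of dimension $\dim_\Q\End_{\Q G}(V)=2$, so they are exactly the $b_\beta$. The last assertion is clear.
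\end{proof}

\subsection{The parity formula}

\begin{thm}\label{thm:criterion}
Keep the notation of \S\ref{sec:setup}.
\begin{enumerate}
\item Let $L\subset V$ be a $G$-lattice, let $\beta\in F^\times$, and let $\ell\notin S$. Then $d$ divides $\ord_\ell\det(L,b_\beta)$, and
\[
\tfrac1d\ord_\ell\det(L,b_\beta)\equiv\ord_\ell\bigl(c\Nm(\beta)\bigr)\pmod2.
\]
\item There is a positive definite integral $G$-lattice in $V$ whose determinant is an $S$-unit if and only if $A\sim(m,u)$ for some $S$-unit $u\in\Q^\times$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{lem:good}, $L_\ell$ is an $\cO_{F,\ell}$-lattice, and its dual with respect to $B$ is $\fa^{-1}L_\ell$ for a fractional ideal $\fa$. Thus $\fa$ is the ideal generated by $B(L_\ell,L_\ell)$. Since $\ell$ is unramified in $F$, the dual with respect to $b_\beta$ is $(\beta\fa)^{-1}L_\ell$. Hence
\begin{equation}\label{eq:det}
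\ord_\ell\det(L,b_\beta)=d\cdot\ord_\ell\Nm(\beta\fa).
\end{equation}
The lattice $tL_\ell$ is $G$-stable, so $tL_\ell=\fb L_\ell$ for a fractional ideal $\fb$. Equations \eqref{eq:square} and \eqref{eq:sim} give
\[
\fb\,\sigma(\fb)=(c),\qquad \fb^2\fa=c\,\sigma(\fa).
\]
Therefore $\fa\fb=\sigma(\fa\fb)$. As $\ell$ is unramified, $\fa\fb$ is generated by a power of $\ell$. Taking norms shows that $\ord_\ell\Nm(\fa)+\ord_\ell(c)$ is even, and (1) follows from \eqref{eq:det}.

(2) Suppose that $\det(L,b_\beta)$ is an $S$-unit. By (1), $c\Nm(\beta)$ is an $S$-unit $u$ times a square, and $A\sim(m,u)$ by Lemma \ref{lem:brauer}.

Conversely, let $A\sim(m,u)$. The number $-m=\Nm(\sqrt m)$ is an $S$-unit by Lemma \ref{lem:good}, so we may assume that $u>0$. Then $u=c\Nm(\beta)$ with $\Nm(\beta)>0$, and we may take $\beta$ totally positive. Let $L$ be an $\cO_FG$-lattice. Away from $S$, its dual with respect to $b_\beta$ is $\fa^{-1}L$ for a fractional ideal $\fa$ prime to $S$. By (1), $\Nm(\fa)$ is a square. Considering split and inert primes separately, we get $\fa=w\fc^2$ with $w\in\Q_{>0}$. The lattice $\fc^{-1}L$ is then self-dual away from $S$ for the form $w^{-1}b_\beta$. Multiplying this form by a power of $|G|$ makes it integral.
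\end{proof}

\section{The counterexamples}\label{sec:examples}

We now construct groups to which \S\ref{sec:det} applies, and for which reciprocity forces a new prime into the determinant.

\subsection{Quaternionic representations of degree $p-1$}

Let $p\equiv1\pmod4$ be prime, and let $U\subset\SL_2(\F_p)$ be the upper unipotent subgroup. We recall some facts on the Weil characters (see \cite{Bon,Gro}). The group $\SL_2(\F_p)$ has two irreducible characters $\xi_p$ and $\xi_p'$ of degree $(p-1)/2$. They are Galois conjugate, their character field is $\Q(\sqrt p)$, and the matrix $-1$ acts as $-1$. Their restrictions to $U$ are the sums over the two orbits of the diagonal torus on the nontrivial characters of $U$. Modulo $p$, both reduce to the irreducible representation $\mathrm{Sym}^{(p-3)/2}$.

Choose $\eta\in\F_{p^2}^\times$ of order $2(p-1)$, and put $h_p=\mathrm{diag}(\eta,\eta^{-1})$. Then $\eta^2$ generates $\F_p^\times$. So $h_p$ normalizes $\SL_2(\F_p)$, its square generates the diagonal torus, and $h_p^{p-1}=-1$. We treat two cases together:
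\[
\Gamma_p=\langle\SL_2(\F_p),h_p\rangle\quad\text{(the \emph{full} case)},\qquad
\Gamma_p=\langle U,h_p\rangle\quad\text{(the \emph{Borel} case)}.
\]
In each case $\Gamma_p^0=\Gamma_p\cap\SL_2(\F_p)$ has index two in $\Gamma_p$. The characters $\xi_p$ and $\xi_p'$ remain irreducible and distinct on $\Gamma_p^0$, with field $\Q(\sqrt p)$, and $h_p$ exchanges them. Hence
\[
\theta_p=\Ind_{\Gamma_p^0}^{\Gamma_p}\xi_p
\]
is a faithful rational-valued irreducible character of degree $p-1$. Let $A_p$ be its simple factor in $\Q\Gamma_p$.

\begin{lemma}\label{lem:Ap}
The algebra $A_p$ has invariant $1/2$ at $p$ and at $\infty$, and is split at all other places.
\end{lemma}

\begin{proof}
The image of $\Q U$ in $A_p$ is $\Q(\zeta_p)$. Conjugation by $h_p$ induces a generator $\tau$ of its Galois group, and $h_p^{p-1}=-1$. By dimension, $A_p$ is the cyclic algebra $(\Q(\zeta_p)/\Q,\tau,-1)$, whose class has order at most two. The unit $-1$ is a local norm at every finite place other than $p$. It is not a norm at $\infty$. It is not a norm at $p$ either, since the units which are norms from $\Q_p(\zeta_p)$ are congruent to $1$ modulo $p$.
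\end{proof}

\subsection{The groups}\label{sec:groups}

Let $p$ and $r$ be distinct primes congruent to $1$ modulo $4$, and take $\Gamma_p$ and $\Gamma_r$ both full or both Borel. Put
\[
\Gh=(\Gamma_p\times\Gamma_r)/\langle(-1,-1)\rangle,\qquad \theta=\theta_p\otimes\theta_r.
\]
The character $\theta$ is faithful, rational-valued and irreducible. Its simple factor is $A=A_p\otimes A_r$. By Lemma \ref{lem:Ap}, $A$ has invariant $1/2$ at $p$ and $r$ and is split elsewhere.

Let $N\subset\Gh$ be the image of $\Gamma_p^0\times\Gamma_r^0$, and let
\[
G=\langle N,(h_p,h_r)\rangle,\qquad \chi=\Ind_N^G(\xi_p\otimes\xi_r).
\]
Then $G$ has index two in $\Gh$. The character $\chi$ is irreducible of degree $d=(p-1)(r-1)/2$. It vanishes off $N$ and equals $\xi_p\otimes\xi_r+\xi_p'\otimes\xi_r'$ on $N$. So its field is $F=\Q(\sqrt{pr})$, and $\theta|_G=\chi+\chi^\sigma$.

The image $A_0$ of $\Q G$ in $A$ has centre $F$ and dimension $2d^2$ over $\Q$. It is thus the centralizer of $F$ in $A$, and $A_0\sim A\otimes F$. This algebra is split, because $p$ and $r$ ramify in $F$. Hence $\chi$ is the character of an $FG$-module $V$, and we are in the situation of \S\ref{sec:setup} with $m=pr$. We regard $G$ as an irreducible subgroup of $\GL_\Q(V)=\GL_{2d}(\Q)$.

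In the Borel case, $G$ is metabelian of order $pr(p-1)(r-1)$. In the full case, it has order $pr(p^2-1)(r^2-1)$.

\subsection{The obstruction}

Consider the following hypothesis.
\begin{equation}\label{eq:H}
\text{For every $v\in S(G)$, at least one of $p$ and $r$ is a square in $\Q_v$.}\tag{H}
\end{equation}

\begin{thm}\label{thm:obstruction}
Assume \eqref{eq:H}. Let $L\subset V$ be a $G$-lattice and $b$ a nondegenerate $G$-invariant bilinear form on $V$. Then there is a prime $\ell\nmid|G|$ with $\leg p\ell=\leg r\ell=-1$ such that $\ord_\ell\det(L,b)$ is an odd multiple of $d$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:form}, $b=b_\beta$ for some $\beta\in F^\times$. Put $c'=c\Nm(\beta)$ and $S=S(G)$, so that $2,p,r\in S$. By Lemma \ref{lem:brauer}, $(pr,c')_v=-1$ exactly for $v=p$ and $v=r$.

We compute $(p,c')_v$ for $v\in S\cup\{\infty\}$. The symbol is trivial when $p$ is a square in $\Q_v$. This covers $v=\infty$, and by \eqref{eq:H} it covers $v=r$. At the remaining $v\in S$, the number $r$ is a square, so $(p,c')_v=(pr,c')_v$. These places include $p$ and exclude $r$. Hence $\prod_{v\in S\cup\{\infty\}}(p,c')_v=-1$, and Hilbert reciprocity gives
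\[
\prod_{\ell\notin S}\leg p\ell^{\ord_\ell(c')}=-1.
\]
So some $\ell\notin S$ has $\leg p\ell=-1$ and $\ord_\ell(c')$ odd. From $(pr,c')_\ell=1$ we get $\leg r\ell=-1$. Theorem \ref{thm:criterion}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:meta}]
Take the Borel case. Hypothesis \eqref{eq:H} holds at $2$ because $r\equiv1\pmod8$, and at $p$ and $r$ because $\leg pr=\leg rp=1$. At an odd prime dividing $p-1$ or $r-1$, one of $p$ and $r$ is congruent to $1$ and is therefore a square. An isomorphism between $L[1/|G|]$ and its dual would give an invariant form whose determinant is an $S(G)$-unit, contrary to Theorem \ref{thm:obstruction}.
\end{proof}

In the full case, each of the primes in Theorem \ref{thm:obstruction} can occur alone.

\begin{prop}\label{prop:exact}
Take the full case and assume \eqref{eq:H}. For every odd prime $\ell$ with $\leg p\ell=\leg r\ell=-1$, there is a positive definite integral $G$-lattice in $V$ of determinant $\ell^d$.
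\end{prop}

\begin{proof}
In characteristic different from $p$, the reductions of $\xi_p$ and $\xi_p'$ are irreducible and distinct, as one sees on the Borel subgroup. In characteristic $p$ they are irreducible. The same holds for $r$. So in every characteristic the reductions of $\xi_p\otimes\xi_r$ and $\xi'_p\otimes\xi'_r$ are irreducible and distinct, and the reduction of $\chi$ is irreducible. By Nakayama's lemma, any two $\cO_FG$-lattices in $V$ differ by a fractional ideal of $F$.

Fix such a lattice $L$ and a positive definite invariant form $b$. Then $L^\#=\fa^{-1}L$ for a fractional ideal $\fa$, and $\det(L,b)=\Nm(\fa)^d$. Changing $L$ and $b$ replaces $\fa$ by $\beta\fc^2\fa$, for any fractional ideal $\fc$ and any totally positive $\beta$. So the ideals which occur form one genus of $F$. The discriminant $pr$ has two prime factors, so there are two genera. By Theorem \ref{thm:obstruction}, the unit ideal does not occur. Hence every ideal in the nonprincipal genus occurs, and this genus contains the two prime ideals of norm $\ell$.
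\end{proof}

\section{Maximality}\label{sec:max}

Throughout this section we take the full case with $p=5$, and we let $r$ be a prime such that
\begin{equation}\label{eq:r}
r\equiv1\ (\mathrm{mod}\ 24),\quad r\equiv\pm1\ (\mathrm{mod}\ 5),\quad
\text{no prime factor of $r+1$ is $\equiv3$ or $7\ (\mathrm{mod}\ 20)$.}
\end{equation}
The first three such primes are $241$, $409$ and $1009$. Hypothesis \eqref{eq:H} holds. Indeed, $r$ is a square at $2$, at $3$, at $5$, at the primes dividing $r-1$, and at the primes $v\equiv1\pmod4$ dividing $r+1$. The other primes in $S(G)$ are $r$ and primes congruent to $11$ or $19$ modulo $20$, and $5$ is a square at each of them.

\begin{thm}\label{thm:max}
If $r$ satisfies \eqref{eq:r}, then $G$ is a maximal finite subgroup of $\GL_n(\Q)$, where $n=4(r-1)$.
\end{thm}

\paragraph{\emph{Outline of the proof.}}
Let $H$ be a finite group with $G\subset H\subset\GL_\Q(V)$. We first show that $\SL_2(\F_r)$ is normal in $H$, by studying its action on the generalized Fitting subgroup. It follows that $|H|$ has the same prime factors as $|G|$. Theorem \ref{thm:obstruction} then prevents $H$ from being absolutely irreducible, and what remains is a question about finite subgroups of $\GL_2(\C)$.

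\subsection{Preliminary lemmas}

Fix $H$ as above. Let $\Sigma$ and $I$ be the images of $\SL_2(\F_r)$ and $\SL_2(\F_5)$ in $G$, so that $N=I\Sigma$. Put $V_\C=V\otimes_\Q\C$. The character of $\Sigma$ on $V_\C$ is $4\xi_r+4\xi_r'$. In particular, the central involution of $\Sigma$ acts as $-1$, and an element of order $r$ in $\Sigma$ fixes no nonzero vector. The character of $N$ is the sum of four distinct Galois conjugate irreducible characters, so $V$ is an irreducible $\Q N$-module.

\begin{lemma}\label{lem:abelian}
If an element $g\in\Sigma$ of order $r$ normalizes an abelian subgroup $X\subset H$, then it centralizes $X$.
\end{lemma}

\begin{proof}
The element $g$ permutes the weight spaces of $X$ in $V_\C$. If it moved one of them, then a nonzero vector $x$ in that space would give a nonzero fixed vector $\sum_{i=0}^{r-1} g^ix$. So $g$ preserves each weight space and commutes with $X$.
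\end{proof}

\begin{lemma}\label{lem:cent}
The order of the centralizer $C_H(\Sigma)$ has no prime factor greater than $5$.
\end{lemma}

\begin{proof}
Let $y\in C_H(\Sigma)$ have prime order $\ell$. Then $V_\C$ contains an irreducible representation of $\Sigma\times\langle y\rangle$ of degree $(r-1)/2$ with character field $\Q(\sqrt r,\zeta_\ell)$, together with all its Galois conjugates. If $\ell=r$, this gives $(r-1)^2/2\leq n$, which is false. Otherwise it gives $(\ell-1)(r-1)\leq n$.
\end{proof}

The next lemma uses the following consequences of the bounds of Landazuri and Seitz \cite{LS}. For a simple group $T$ of Lie type, let $e(T)$ be the least degree of a nontrivial irreducible projective representation in a characteristic other than the defining one. Then $e(\PSL_2(\F_r))\geq(r-1)/2$, and $e(T)\geq(r^2-1)/2$ for every other $T$ defined in characteristic $r$. Further, $e(E_8(q))\geq2^{27}$, and $e(T)\geq2^{k/2}$ if $T$ is classical with natural module of dimension $k\geq120$.

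\begin{lemma}\label{lem:cfsg}
Let $T$ be a finite simple group which contains $\PSL_2(\F_r)$ and has a nontrivial complex projective representation of degree at most $n$. Then $T$ is $\PSL_2(\F_r)$ or an alternating group of degree at least $r$.
\end{lemma}

\begin{proof}
We use the classification of finite simple groups. Since $r\geq241$ divides $|T|$, the group $T$ is neither sporadic nor the Tits group, and if it is alternating then its degree is at least $r$. If $T$ is of Lie type in characteristic $r$, then $T=\PSL_2(\F_r)$ because $(r^2-1)/2>n$.

Suppose that $T$ is of Lie type in another characteristic. Restricting to $\PSL_2(\F_r)$, we see that each faithful projective representation of $T$ in the defining characteristic has degree at least $(r-1)/2\geq120$. This excludes the exceptional types other than $E_8$, which have such a representation of degree at most $56$. For $E_8$ it forces $r\leq497$, and then $n<2^{27}$. For a classical group it gives $e(T)\geq2^{(r-1)/4}>n$.
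\end{proof}

\subsection{Normality of $\SL_2(\F_r)$}

\begin{lemma}\label{lem:fitting}
The group $\Sigma$ centralizes the Fitting subgroup of $H$.
\end{lemma}

\begin{proof}
Since $\Sigma$ is generated by its elements of order $r$, it suffices to show that these centralize $O_\ell(H)$ for each prime $\ell$. A nonlinear irreducible character of an $r$-group has degree at least $r$ and at least $r-1$ Galois conjugates. So $O_r(H)$ is abelian, and Lemma \ref{lem:abelian} applies to it.

Let $\ell\neq r$, and let $Y$ be a critical subgroup of $O_\ell(H)$ \cite[Theorem 5.3.11]{Gor}. Thus $Y$ is characteristic, $Y/Z(Y)$ is elementary abelian, and every nontrivial automorphism of $O_\ell(H)$ of order prime to $\ell$ is nontrivial on $Y$. By Lemma \ref{lem:abelian}, $\Sigma$ centralizes $Z(Y)$.

Let $\omega$ be a character of $Z(Y)$ occurring in $V_\C$. The pairing $\omega([y,y'])$ on $Y/Z(Y)$ is alternating and $\Sigma$-invariant. The quotient by its radical has order $\ell^{2k}$, where $\ell^k\leq n$ is the degree of the irreducible representations of $Y$ above $\omega$. As $2k\leq2\log_2n<(r-1)/2$, the perfect group $\Sigma$ acts trivially on this quotient. The radicals for the various $\omega$ have trivial intersection, since $V_\C$ is faithful. So $[Y,\Sigma]\subset Z(Y)$, and the three subgroups lemma gives $[Y,\Sigma]=1$. Hence the elements of order $r$ centralize $O_\ell(H)$.
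\end{proof}

\begin{prop}\label{prop:normal}
The group $\Sigma$ is normal in $H$.
\end{prop}

\begin{proof}
We use the standard properties of components and of the generalized Fitting subgroup $F^*(H)$ \cite[\S31]{Asc}. Suppose that an element $g\in\Sigma$ of order $r$ moves a component $T$, and let $y\in T$ be noncentral. The conjugates of $y$ under $\langle g\rangle$ lie in distinct components. They generate an abelian group which $g$ normalizes without centralizing it, contrary to Lemma \ref{lem:abelian}. So $\Sigma$ normalizes every component.

Outer automorphism groups of finite simple groups are solvable, so $\Sigma$ acts on each component $T$ through a homomorphism to $T/Z(T)$. This homomorphism kills $-1$. It lifts to $\varphi_T\colon\Sigma\to T$, because $\Sigma$ is perfect with trivial Schur multiplier. Put $\varphi=\prod_T\varphi_T$. For $s\in\Sigma$, the element $s\varphi(s)^{-1}$ centralizes $F^*(H)$ by Lemma \ref{lem:fitting}, and so it lies in $Z(F^*(H))$. The resulting map $\Sigma\to Z(F^*(H))$ is a homomorphism, hence trivial. Thus $s=\varphi(s)$.

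Let $T_1,\dots,T_j$ be the components with $\varphi_T\neq1$. A nontrivial representation of $T_i$ has degree at least $(r-1)/2$, and $(r-1)^2/4>n$. So at most one $T_i$ acts nontrivially on any irreducible constituent of $V_\C$ under $T_1\times\dots\times T_j$. At least one does, since $\Sigma$ has no fixed vectors. Therefore
\[
V=\bigoplus_{i=1}^jV_i,\qquad V_i=[V,T_i]\neq0,
\]
and $\Sigma$ acts on $V_i$ through $\varphi_{T_i}$. Each $\dim_\Q V_i$ is a multiple of $r-1$, so $j\leq4$. The perfect group $I$ centralizes $\Sigma$, so it permutes the $T_i$, and it does so trivially because $j\leq4$. Hence each $V_i$ is stable under $N$, and $j=1$. In particular, $\Sigma\subset T_1$.

Suppose that $T_1/Z(T_1)$ is alternating of degree $k\geq r$. Apart from the trivial representation and the one of degree $k-1$, the irreducible representations of this alternating group have degree at least $k(k-3)/4$ \cite{Ras}. The faithful irreducible representations of its double cover have degree at least $2^{(k-3)/2}$ \cite{Sch}. Both bounds exceed $n$, so $Z(T_1)$ acts trivially on $V$. This is impossible, as $-1\in\Sigma\subset T_1$. By Lemma \ref{lem:cfsg}, we conclude that $T_1/Z(T_1)=\PSL_2(\F_r)$, and so $T_1=\Sigma$.

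Any other conjugate of $\Sigma$ in $H$ would be a second component and would centralize $\Sigma$. Lemma \ref{lem:cent} excludes this.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Put $C=C_H(\Sigma)$. The outer automorphism group of $\Sigma$ has order two, so $[H:C\Sigma]\leq2$ by Proposition \ref{prop:normal}. Lemma \ref{lem:cent} now gives $S(H)=S(G)$.

The ring $\End_{\Q H}(V)$ is a subfield of $F$. If it were $\Q$, then $H$ would be absolutely irreducible. By Lemma \ref{lem:good}, a primitive invariant form on an $H$-lattice would then have determinant supported on $S(G)$, contrary to Theorem \ref{thm:obstruction}. So $H$ acts $F$-linearly.

The character of $\Sigma$ on $V\otimes_F\C$ is $2\xi_r+2\xi_r'$. The group $C$ acts on the two multiplicity spaces, each of dimension two. The two characters take values in the real field $F(\sqrt r)$ and are conjugate over $F$. They therefore have the same kernel, which must be trivial. Thus $C$ is a finite subgroup of $\GL_2(\C)$ which has real character and contains $I=\SL_2(\F_5)$. The icosahedral group is maximal finite in $\PGL_2(\C)$, so $C$ is generated by $I$ and scalars. These scalars are real, hence equal to $\pm1$. So $C=I$ and $|H|\leq2|N|=|G|$.
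\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Take $r=241$. Then $r+1=2\cdot11^2$, so \eqref{eq:r} holds, and $d=480$. The group $G$ is maximal finite by Theorem \ref{thm:max}. By Theorem \ref{thm:obstruction}, the determinant of every integral $G$-lattice is divisible by $\ell^{480}$ for some prime $\ell\nmid|G|$, and necessarily $\ell\geq7$. Since $\leg57=\leg{241}7=-1$, Proposition \ref{prop:exact} shows that $7^{480}$ occurs.
\end{proof}

\section{Positive results}\label{sec:positive}

We return to an arbitrary finite group $G$ and give two ways of removing the obstruction.

\subsection{One additional prime}

\begin{thm}\label{thm:oneprime}
Let $V$ be an irreducible $\Q G$-module. For infinitely many primes $\ell$, there is a positive definite integral $G$-lattice in $V$ whose determinant divides a power of $\ell|G|$.
\end{thm}

\begin{proof}
Put $S=S(G)$ and $D=\End_{\Q G}(V)$. Choose a positive definite invariant form $b$, and let $*$ be its adjoint involution on $D$. Let $F$ be the centre of $D$ and $F_0\subset F$ the fixed field of $*$. We claim that there are a totally real field $E_0\subset D$ fixed pointwise by $*$, an $\cO_{E_0}G$-lattice $L$, and a fractional ideal $\fa$ of $E_0$, such that $L^\#=\fa^{-1}L$ away from $S$. We use Albert's classification of positive involutions \cite[\S21]{Mum}.

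Suppose first that $D$ is a totally definite quaternion algebra, so that $*$ is the canonical involution. Take $E_0=F$, and let $L$ be stable under $G$ and under a maximal order of $D$. This order is $*$-stable, so it preserves $L^\#$. At a prime $\ell\notin S$, it generates with $\Z_\ell G$ the whole of $\End_{\cO_{F,\ell}}(L_\ell)$. The claim follows.

In the other cases, some $s\in D$ with $s^*=s$ generates a maximal subfield $E=F(s)$. This is trivial if $D=F$. If $D$ is a totally indefinite quaternion algebra over $F=F_0$, any noncentral symmetric element will do. If $F\neq F_0$, the symmetric elements are an $F_0$-form of the $F$-space $D$, so they are Zariski dense. The field $E_0=F_0(s)$ consists of self-adjoint operators and is therefore totally real. The extension $E=E_0F$ of $E_0$ is unramified outside $S$, because $F$ is a character field of $G$. Now $V$ is an absolutely irreducible $EG$-module. For an $\cO_EG$-lattice $L$, Lemma \ref{lem:good} gives $L^\#=\fa^{-1}L$ away from $S$, with $\fa$ an ideal of $E$ prime to $S$. Taking duals again gives $\fa^*=\fa$, so $\fa$ comes from $E_0$. This proves the claim.

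The narrow ideal class of $\fa$ contains infinitely many prime ideals $\mathfrak q$ of $E_0$. Write $\mathfrak q=\beta\fa$ with $\beta$ totally positive. The form $b(\beta x,y)$ is invariant and positive definite, and the dual of $L$ with respect to it is $\mathfrak q^{-1}L$ away from $S$. Multiply this form by a power of $|G|$ to make it integral, and let $\ell$ be the prime below $\mathfrak q$.
\end{proof}

\subsection{Cyclotomic coefficients}

We use the induction theorem for real characters of Serre \cite{SerReal} (see also \cite{Mar}). It states that every real-valued character of $G$ is an integral combination of characters $\Ind_H^G\phi$, where $\phi$ is of one of the following types: a sum $\lambda+\overline\lambda$ with $\lambda$ linear; a linear character with values in $\{\pm1\}$; or an irreducible character of degree two of a dihedral or dicyclic quotient of $H$.

\begin{thm}\label{thm:cyclo}
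Let $G$ have exponent $e$, and put $K=\Q(\zeta_e)$ and $R=\Z[\zeta_e,1/e]$. Every self-dual irreducible $KG$-module $V$ contains an $RG$-lattice with a perfect invariant bilinear form. If $V$ is symplectic of dimension $d$, then the representation is conjugate to one with values in $\Sp_d(R)$.
\end{thm}

\begin{proof}
By Brauer's theorem, $V$ is absolutely irreducible. Let $\chi$ be its character, $B$ a nonzero invariant bilinear form, and $L$ an $RG$-lattice. By Lemma \ref{lem:good}, the $R$-dual of $L$ with respect to $B$ is $\fa^{-1}L$ for a fractional ideal $\fa$ of $R$.

Write $\chi=\sum_ia_i\Ind_{H_i}^G\phi_i$ as in the induction theorem. Then $1=\sum_ia_i\langle\chi|_{H_i},\phi_i\rangle$, and the terms with $\phi_i=\lambda+\overline\lambda$ are even. So some subgroup $H$ has an irreducible character $\phi$ of one of the last two types whose multiplicity $k$ in $\chi|_H$ is odd. The usual monomial matrices realize $\phi$ on a free $R$-module $W$ with a perfect invariant form.

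Since $\phi$ is real and $|H|$ is invertible in $R$, the $\phi$-isotypic part of $L$ is an orthogonal direct summand. It is isomorphic to $W\otimes_RM$, where $M=\Hom_{RH}(W,L)$ is projective of rank $k$. On this summand, $B$ is the tensor product of the form on $W$ with a form on $M\otimes K$, for which the dual of $M$ is $\fa^{-1}M$. Taking top exterior powers gives $\fa^k\cong(\det M)^{\otimes2}$. As $k$ is odd, $\fa=\beta\fc^2$ for some $\beta\in K^\times$ and some ideal $\fc$. The form $\beta^{-1}B$ is perfect on $\fc^{-1}L$.

Finally, a lattice with a perfect alternating form over a Dedekind domain is an orthogonal sum of lattices of rank two. Each summand has trivial determinant and is therefore free, so there is a symplectic basis.
\end{proof}

\end{document}
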